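# The Exact Cost of Simple Bidding in Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bidder in a combinatorial auction can profit from bidding on goods she does not want. Bosshard and Seuken showed that with $m$ goods, against a suitable distribution of opposing bids, this can multiply her expected utility by $\Theta(2^m)$ under the first price and VCG-nearest rules. We determine the worst case exactly and show that it arises in equilibrium with independent private values. Under first price, the worst-case factor is $2^m-m$, and it is $2^{m-1}$ for a bidder who wants one good. With a small bid increment, there are auctions in which *every* undominated equilibrium nearly attains the latter factor. Under VCG-nearest, and under every other minimum-revenue core-selecting rule, the factor is unbounded with only three goods. In contrast, the smallest worst-case factor among continuous bidder-optimal core-selecting rules is exactly $m$.

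## 1. Introduction

Combinatorial auctions (CAs) let bidders name prices for bundles of goods. In practice, winners are often charged either their bids (*first price*) or the minimum-revenue core prices closest to VCG (*VCG-nearest*). Neither rule is strategyproof. One might still hope that a bidder only has to decide how much to offer for the bundles she wants.

Bosshard and Seuken (2021) call such bids *simple*, and they show that this hope is unfounded. For each of the two rules, they construct a distribution of opposing bids against which an unrestricted (*complex*) bid earns $\Theta(2^m)$ times as much as any simple bid. We call this ratio the *cost of simple bidding*. Their paper leaves three questions open:

1. Is the cost much smaller, perhaps constant, in Bayes-Nash equilibrium (BNE)?
2. Does the upper bound of $2^m$ for first price also hold for VCG-nearest?
3. Do other core-selecting rules, such as nearest-bid, behave better?

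We answer all three.

For first price, we find the worst-case cost of every valuation (Section 5). It equals one plus the number of bundles that have positive value and contain a superfluous good. This bound is approached in equilibrium with two bidders. We then show that the separation does not rest on equilibrium selection. We construct an auction with independent single-minded bidders and a small bid increment in which every undominated equilibrium has cost almost $2^{m-1}$. In each of these equilibria, a bidder who wants one good bids on all $2^{m-1}$ bundles containing it.

For rules that select from the minimum revenue core (MRC), there is no upper bound at all (Section 6). With three goods and four bidders, the cost in equilibrium can be arbitrarily large. Under each of these rules, exponentially many atomic bids may also be needed to obtain a constant fraction of the equilibrium utility.

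Core selection by itself is much less harmful (Section 7). There is a continuous bidder-optimal core-selecting rule with worst-case cost $m$, and no such rule does better. Table 1 summarizes these results.

| Payment rule | Bosshard and Seuken (fixed opposing bids) | This paper (tight in equilibrium) |
|---|---|---|
| First price, one desired good | $\Theta(2^m)$ | $2^{m-1}$ |
| First price, any valuation | $\Theta(2^m)$ | $2^m-m$ |
| VCG-nearest | $\Omega(2^m)$ | $m$ for $m\le2$, and $\infty$ for $m\ge3$ |
| Any MRC rule | open | $\infty$ for $m\ge3$ |
| Best continuous bidder-optimal rule | open | $m$ |

*Table 1. Worst-case cost of simple bidding with $m$ goods.*

## 2. Related Work

The closest work is that of Bosshard and Seuken (2021). We use their model and two of their ideas: spacing winning thresholds geometrically, and using unwanted goods to make a bid conditional on the opponents' bids. They also prove that simple equilibria fail to exist in a class of two-good auctions, but that result does not quantify the loss.

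Beck and Ott (2013) showed that under MRC rules, a bidder can lower her payment by overbidding on a bundle that she loses. It is also known that revenue minimization can force a winner to pay her entire bid (Abhishek and Hajek 2012, Cheng et al. 2023). Section 6 combines these two effects. Cheng et al. propose a leximin rule that secures each winner a share of her VCG utility. The upper bound in Section 7 uses this idea, and our contribution there is the matching lower bound.

We also use three standard tools. Bids that target a fixed profit go back to Bernheim and Whinston (1986) and Day and Milgrom (2008). Equal-revenue distributions and the proportional perturbation in Lemma 3 come from multi-product pricing; see Hart and Nisan (2019).

## 3. Preliminaries

### 3.1. Formal Model

A set $M$ of $m$ goods is sold to a set $N$ of bidders. Bidder $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$, and her utility is value minus payment. She is *single-minded with value $t$ for $S$* if $v_i(K)=t$ for $K\supseteq S$ and $v_i(K)=0$ otherwise.

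A bid is an XOR ($\oplus$) of *atoms* $(K,\beta)$ with distinct nonempty bundles $K$ and amounts $\beta>0$. It may be empty. The valuation *implied* by a bid assigns to $K$ the largest amount offered for a subset of $K$, or zero if there is none. A bid is *truthful* if it implies the bidder's valuation.

The auction accepts at most one atom per bidder, on disjoint bundles, so as to maximize the total amount. Each winner receives the bundle of her accepted atom. Ties are broken first toward more winners, then toward the lexicographically smallest set of winners, and then by a fixed order on allocations.

We write $W(L,K)$ for the largest total amount that bidders $L$ can achieve with goods $K$, and we set $W(L)=W(L,M)$.

### 3.2. Payment Rules and the Core

We describe payments by *discounts*: $\pi_i$ is bidder $i$'s accepted amount (zero if she loses) minus her payment. A rule is *core-selecting* if its discounts always satisfy

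$$
\pi\ge0,\qquad \sum_{i\in J}\pi_i\le W(N)-W(N\setminus J)\quad\text{for all }J\subseteq N. \tag{1}
$$

Losers have discount zero, so it suffices to check (1) for sets of winners. The *VCG discount* is $d_i=W(N)-W(N\setminus\{i\})$.

First price sets $\pi=0$. A core-selecting rule is *bidder-optimal* if no discount can ever be raised without violating (1). It is an *MRC rule* if it always maximizes $\sum_i\pi_i$ subject to (1). VCG-nearest is the MRC rule that minimizes the Euclidean distance to $d$.

MRC rules are bidder-optimal. Whenever $d$ satisfies (1), every bidder-optimal rule selects $d$.

### 3.3. Simple Bids and Best Responses

A nonempty bundle $K$ is *simple* for $v$ if $v(K')<v(K)$ for all $K'\subsetneq K$. A bid is simple if all its bundles are. A bundle is *redundant* if it has positive value and is not simple. We write $r(v)$ for the number of redundant bundles.

Fix a bidder, her valuation, and a distribution of opposing bids. Let $\bar u^s$ be the supremum of her expected utility over simple bids, and let $\bar u^c$ be the supremum over all bids. When $\bar u^s>0$, the *cost of simple bidding* is $\bar u^c/\bar u^s$. The *worst-case cost* of a rule is the supremum of this ratio over all such instances with $m$ goods.

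### 3.4. Equilibrium

Valuations are private and drawn from a commonly known distribution. They are independent across bidders in all our equilibrium constructions. In a BNE, every bid that a bidder uses maximizes her expected utility given her valuation.

A pure strategy profile is an *ex-post equilibrium* if each bid is optimal against every realization of the opposing bids. Every ex-post equilibrium is a BNE. When we evaluate $\bar u^s$ and $\bar u^c$ in an equilibrium, we use the equilibrium distribution of opposing bids.

## 4. What Limits the Gain from Complex Bidding?

### 4.1. Thresholds and Surplus

Fix a bidder $i$ with valuation $v$. Her *threshold* for bundle $K$ and her *surplus* are

$$
\tau(K)=W(N\setminus\{i\})-W(N\setminus\{i\},M\setminus K),\qquad Z=\max_{K\subseteq M}\big(v(K)-\tau(K)\big).
$$

Neither depends on her own bid. An atom $(K,\beta)$ has *score* $\beta-\tau(K)$ and *margin* $v(K)-\beta$.

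If she wins, her accepted atom has nonnegative score, and no other atom of hers has a higher score. If some atom has positive score, she wins. By (1), winning with $(K,\beta)$ costs her between $\tau(K)$ and $\beta$. In particular, her utility never exceeds $Z$.

Define
$$R=\sup_{z>0}\ z\Pr[Z\ge z].$$

**Lemma 1.** *Under every core-selecting rule, $R\le\bar u^s\le\bar u^c\le\mathbb E[Z]$. If $\bar u^s>0$, then*

$$
\bar u^c\le\bar u^s\left(1+\ln\frac{v(M)}{\bar u^s}\right). \tag{2}
$$

*Under first price, each atom of a bid contributes at most $R$ to its expected utility.*

*Proof.* Let $0<z'<z$, and bid $v(S)-z'$ on every simple bundle $S$ with $v(S)>z'$. This bid never yields negative utility. Every bundle of positive value contains a simple bundle of the same value, whose threshold is no larger. So if $Z\ge z$, some atom has positive score and the bidder earns at least $z'$. Letting $z'\to z$ gives $R\le\bar u^s$.

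Since utility never exceeds $Z$,
$$\bar u^c\le\mathbb E[Z]=\int_0^{v(M)}\Pr[Z\ge z]\,dz\le\int_0^{v(M)}\min(1,\bar u^s/z)\,dz,$$
which gives (2).

Finally, an atom with margin $\mu>0$ can win only if $Z\ge\mu$. Under first price it then earns exactly $\mu$. ∎

**Lemma 2.** *Under a core-selecting rule, a pure strategy profile is an ex-post equilibrium if every bidder always obtains her surplus. A truthful bidder obtains her surplus exactly when $\pi_i=d_i$.*

*Proof.* No bid earns more than $Z$, which proves the first claim. A truthful bidder has utility $\pi_i$. For her, $W(N)=\max_K\big(v(K)+W(N\setminus\{i\},M\setminus K)\big)$, so $d_i=Z$. ∎

### 4.2. A Geometric Distribution of States

Several constructions use the following distribution. Given $r\ge0$, $\gamma>0$ and $0<\lambda\le\frac14$, let

$$
s_j=\gamma\lambda^{j+1},\qquad q_j=c/s_j\qquad(j=0,\dots,r), \tag{3}
$$

where $c$ is chosen so that the $q_j$ sum to one. State $j$ occurs with probability $q_j$.

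A bidder who earns $s_j$ in each state $j$ has expected utility $(r+1)c$. On the other hand, $s_j\sum_{l\le j}q_l\le c/(1-\lambda)$ for every $j$. Hence, for $\theta>0$,

$$
Z\le\theta s_j\text{ in each state }j\quad\Longrightarrow\quad R\le\frac{\theta c}{1-\lambda}. \tag{4}
$$

## 5. Exponential Separation in Equilibrium under First Price

### 5.1. The Exact Cost

**Theorem 1.** *Consider the first price rule and any nonzero valuation $v$.*

*(a) Against every distribution of opposing bids, $\bar u^c\le(1+r(v))\,\bar u^s$.*

*(b) For every $\varepsilon>0$, there is a two-bidder auction with an ex-post equilibrium in which bidder 1 has valuation $v$ and $\bar u^c/\bar u^s\ge1+r(v)-\varepsilon$.*

*In particular, the worst-case cost is $2^m-m$. For a bidder who is single-minded for $S$, it is $2^{m-|S|}$.*

For the upper bound, we show that all atoms on simple bundles together earn at most $\bar u^s$, and that each further atom adds at most $\bar u^s$. For the lower bound, we give the simple bundles a common surplus, so that a simple bid cannot distinguish between states. Each redundant bundle then singles out one more state.

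### 5.2. Proof of Theorem 1

**Lemma 3.** *Under first price, the atoms of a bid that lie on simple bundles together contribute at most $\bar u^s$ to its expected utility.*

*Proof.* Let $0<\varepsilon<1$. Keep only the atoms with positive margin on simple bundles, and raise each by $\varepsilon$ times its margin. The new bid is simple and never yields negative utility.

Suppose that the original bid wins with one of the kept atoms, with score $\sigma\ge0$ and margin $\mu$. In the new bid this atom has positive score, so some atom wins. Let the original score and margin of that atom be $\sigma'$ and $\mu'$. Then $\sigma'\le\sigma$ and $\sigma'+\varepsilon\mu'\ge\sigma+\varepsilon\mu$, so $\mu'\ge\mu$. The new bid therefore earns at least $(1-\varepsilon)\mu$. Take expectations and let $\varepsilon\to0$. ∎

For the lower bound, let $r=r(v)$. Let $K_0$ be a smallest bundle of positive value, which is necessarily simple. Let $K_1,\dots,K_r$ be the redundant bundles in order of nondecreasing size. Use (3), with $\gamma$ equal to the smallest positive difference between two values of $v$. Set

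$$P=\begin{cases}v(M)-s_r&\text{if }K_r=M,\\ v(M)&\text{otherwise.}\end{cases}$$

Let $\mathcal L_j$ consist of all simple bundles and $K_1,\dots,K_j$, with $M$ excluded.

**Definition 1.** In the auction $F(v,\lambda)$, bidder 1 has valuation $v$. The state $j$ is bidder 2's private type, and his valuation is the one implied by

$$b_2^j=(M,P)\oplus\bigoplus_{L\in\mathcal L_j}\big(M\setminus L,\ P-v(L)+s_j\big).$$

The amounts in the last term lie in $[0,P)$, and atoms with amount zero are omitted.

**Lemma 4.** *Against $b_2^j$, bidder 1 has surplus $s_j$. Against the resulting distribution of bids, $\bar u^s\le c/(1-\lambda)$.*

*Proof.* In state $j$, the threshold of a nonempty bundle $K$ is

$$
\tau_j(K)=\min\big(\{P\}\cup\{v(L)-s_j: K\subseteq L\in\mathcal L_j\}\big). \tag{5}
$$

Thus $\tau_j(K)\ge v(K)-s_j$, with equality for $K\in\mathcal L_j$ and for $K=K_j$. Hence $Z=s_j$.

Now consider a simple bid. If $M$ is simple and $P=v(M)$, an atom on $M$ cannot win at a profit. Every other atom, with margin $\mu$ say, has score $s_j-\mu$. So among those atoms, only one with the smallest margin $\mu^*$ can win, and only when $s_j\ge\mu^*$. The bid therefore earns at most $R$, and (4) applies. ∎

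**Lemma 5.** *The bids $b_2^j$ and*
$$b_1=(M,P)\oplus\bigoplus_{l:\,K_l\ne M}\big(K_l,\ v(K_l)-s_l\big)$$
*form an ex-post equilibrium. In state $j$, bidder 1 earns $s_j$, and $d_2=0$.*

*Proof.* In state $j$, the atoms on $M$ and on $K_j$ have score zero. For $l<j$, the atom on $K_l$ has score $s_j-s_l<0$.

Now let $l>j$ with $K_l\ne M$. By the ordering of the bundles, any $L\in\mathcal L_j$ containing $K_l$ is simple and strictly larger. Thus $v(L)-s_j\ge v(K_l)+\gamma-s_j>v(K_l)$. Also $P>v(K_l)-s_l$. By (5), the atom on $K_l$ has negative score.

It follows that $W(N)=P$. Bidder 1 achieves $P$ alone, so $d_2=0$.

If $K_j\ne M$, then bidder 2 offers a positive amount for $M\setminus K_j$. An efficient allocation with two winners then exists, and every such allocation gives $K_j$ to bidder 1. If $K_j=M$, the tie for $M$ is broken in her favor. In both cases she earns $s_j=Z$. Bidder 2 is truthful and has $\pi_2=d_2$, so Lemma 2 applies. ∎

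*Proof of Theorem 1.* Atoms on bundles of value zero contribute at most zero. Lemmas 1 and 3 therefore give $\bar u^c\le\bar u^s+r(v)R\le(1+r(v))\bar u^s$.

Lemmas 4 and 5 give an equilibrium with $\bar u^c/\bar u^s\ge(1-\lambda)(r+1)$. Taking $\lambda$ small proves (b).

Neither the empty bundle nor a singleton can be redundant, so $1+r(v)\le2^m-m$. Equality holds when every nonempty bundle has value 1. For a bidder who is single-minded for $S$, the redundant bundles are the strict supersets of $S$. ∎

### 5.3. Separation in Every Undominated Equilibrium

The equilibrium above relies on exact ties, and the auction may have other equilibria. We now remove both concerns.

Suppose that amounts must be multiples of a *bid increment* $\iota>0$. A possibly mixed BNE is *undominated* if no bidder, with any of her valuations, uses a bid that is weakly dominated by another bid. We continue to let $\bar u^s$ range over all simple bids, whether or not they respect the increment.

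**Theorem 2.** *Let $m\ge2$ and $0<\varepsilon<1$. There is a first price auction with $m$ goods and independent single-minded bidders with the following properties for all sufficiently small $\iota>0$. An undominated BNE exists. In every undominated BNE, when bidder 1 has value 1 for good 1:*

*(a) her expected utility is at least $(2^{m-1}-\varepsilon)\,\bar u^s>0$;*

*(b) each bid she uses has an atom on all $2^{m-1}$ bundles containing good 1, and each of these atoms wins with positive probability.*

By Theorem 1, the factor $2^{m-1}$ is optimal.

Some restriction on equilibria is also necessary. If all opponents bid only on $M$, then all nonempty bundles have the same threshold. Any equilibrium of the single-item auction for $M$ is therefore an equilibrium of the CA, and in it simple bidding costs nothing.

The proof determines the relevant bids one after another. Competition between pairs of identical rivals bounds the thresholds from below. Rare high-value types force the rivals to bid on their exact bundles. This forces a helper to bid almost his full value, and his bid then acts as a signal for bidder 1.

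### 5.4. Proof of Theorem 2

Let $r=2^{m-1}-1$. List the bundles containing good 1 as $K_0=\{1\},K_1,\dots,K_r=M$ in order of nondecreasing size, and let $Y_j=M\setminus K_j$. Use (3) with $\gamma=1$, and set

$$w_j=1-s_j,\qquad\eta=\lambda s_r/10,\qquad h_j=s_j-s_r+2\eta.$$

Assume that $\iota\le\eta/(3m)$. Note that $s_r\ge40\eta$ and $w_j-w_{j-1}\ge120\eta$.

**Definition 2.** The auction $G(m,\lambda)$ has the following independent bidders.

1. Bidder 1 is *inactive* (has the zero valuation) with probability $1-\eta/2$. The remaining probability is divided equally among $r+1$ types. The *main type* has value 1 for $\{1\}$. For each $j<r$, *probe $j$* has value 2 for $Y_j$.
2. The *helper* has type $j$ with probability $q_j$. For $j<r$ he has value $h_j$ for $Y_j$. For $j=r$ he is inactive.
3. For each $j\le r$, there are two *$j$-rivals* with value $w_j$ for $K_j$.
4. For each good, there is a *small bidder* with value $\eta/m$ for that good.

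We will repeatedly use two consequences of the fixed tie-breaking order. Deleting a losing atom does not change the allocation. If adding or raising an atom changes the allocation, then that atom wins.

**Lemma 6.** *An undominated bid of a bidder with value $t>\iota$ for $S$ has an atom on $S$, and each of its atoms $(K,\beta)$ satisfies $K\supseteq S$ and $\beta<t$. An inactive bidder's only undominated bid is empty. An undominated BNE exists.*

*Proof.* Given a bid that violates the first claim, delete all atoms with $K\not\supseteq S$ or $\beta\ge t$. Then add $(S,\iota)$ if no atom on $S$ remains. Neither step ever lowers utility. The improvement is strict against some opposing profile:

- If some amount was at least $t$, take empty opposing bids.
- If some bundle $K$ did not contain $S$, take one very high bid on $M\setminus K$.
- Otherwise, take one very high bid on $M\setminus S$, or no bid if $S=M$.

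The claim for inactive bidders is immediate.

Only finitely many bids have the stated form. Hence every bid is undominated or is dominated by an undominated bid. By Nash's theorem, the finite game restricted to undominated bids has a mixed equilibrium, and this is also an equilibrium of the full game. ∎

Fix an undominated BNE. Call a bid profile *possible* if it has positive probability.

By Lemma 6, each allocation contains at most one rival, and the small bidders contribute at most $\eta$ in total. So the rivals and small bidders together achieve at most $\max(w_r,w_{r-1}+\eta)=w_r$. A helper of type $j<r$ is compatible only with $l$-rivals for $l\le j$, and $h_j+w_j+\eta=w_r+3\eta$. In every possible profile, therefore,

$$
W(N\setminus\{1\})\le w_r+3\eta<1. \tag{6}
$$

**Lemma 7.** *In every possible profile, $W(N)-W(N,Y_j)\ge w_j-2\iota$ for all $j$.*

*Proof.* Let $D=W(N)-W(N,Y_j)$, and let $x$ be its minimum over possible profiles. A $j$-rival who wins pays at least $D$, because all other winning bundles then lie in $Y_j$. His amount on $K_j$ is at most $D$, because he has no atoms inside $Y_j$.

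Conditional on $D=x$, one of the two $j$-rivals wins with probability at most $\frac12$. Let him deviate by raising his amount on $K_j$ to $x+\iota$ whenever it is lower. Suppose that $x<w_j-2\iota$.

In profiles with $D\ge x+\iota$, the deviation cannot hurt him. Any change makes him win at the profitable price $x+\iota$, where before he lost or paid at least that much. In profiles with $D=x$, he now always wins at this price. His conditional gain is at least
$$(w_j-x-\iota)-\tfrac12(w_j-x)>0,$$
which contradicts equilibrium. ∎

**Lemma 8.** *For each $j<r$, there is a possible profile in which probe $j$ wins exactly $Y_j$.*

*Proof.* By (6), the probe can secure positive utility. Take any bid she uses, and let $(K,\beta)$ be a cheapest atom among those that win with positive probability. Suppose that $K\ne Y_j$, and pick a good $a\in K\setminus Y_j$.

Whenever $(K,\beta)$ wins, the small bidder for $a$ loses, although he bids at least $\iota$ on $\{a\}$. An atom on $Y_j$ of amount at least $\beta-\iota$, together with his atom, could replace $(K,\beta)$. The resulting allocation would have at least the same total and one more winner, so it would be preferred.

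The probe's actual amount on $Y_j$ is therefore below $\beta-\iota$. By the choice of $(K,\beta)$, that atom never wins. Raise it to $\beta-\iota$. Any resulting change replaces losing, or paying at least $\beta$, by winning at price $\beta-\iota$. Such a change occurs whenever $(K,\beta)$ won before. This is a profitable deviation, a contradiction. ∎

**Lemma 9.** *For each $j<r$, one of the $j$-rivals always has an atom on $K_j$ of amount at least $w_j-2\iota$.*

*Proof.* Consider the profile from Lemma 8. By Lemma 7, the winners other than the probe pay at least $w_j-2\iota$ in total. The helper and the small bidders pay at most $\frac14+3\eta$, so some $i$-rival wins. He wins inside $K_j$, so $i\le j$.

Suppose that $i<j$. If the helper also wins, with type $l$, then $K_l$ contains both $K_i$ and the nonempty set $Y_j$, which are disjoint. Thus $l>i$. So in any case the helper pays at most $\lambda s_i+2\eta$. The winners other than the probe then pay at most
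$$w_i+\lambda s_i+3\eta\le w_j-(1-2\lambda)s_i+3\eta<w_j-2\iota,$$
a contradiction. Hence a $j$-rival wins in this profile.

By Lemma 6, this rival has positive expected utility. So every bid he uses wins with positive probability, say with the atom $(K_l,\beta)$. Here $K_l\supseteq K_j$, and Lemma 7 gives $w_l-2\iota\le\beta<w_j$. Therefore $l=j$. ∎

**Lemma 10.** *A helper of type $j<r$ always has an atom on $Y_j$ of amount at least $s_j-s_r-2\eta$.*

*Proof.* When bidder 1 is inactive, Lemma 9 bounds the helper's threshold for $Y_j$ by $w_r-(w_j-2\iota)=s_j-s_r+2\iota$. By bidding the next multiple of $\iota$ above this bound, he earns at least $(1-\eta/2)(2\eta-3\iota)>\eta/2$. A bid that wins only when bidder 1 is active earns less than $\eta/2$.

Hence each bid he uses wins in some possible profile in which bidder 1 is inactive. In that profile $W(N)\ge w_r-2\iota$, by Lemma 7. If no $j$-rival wins there, then
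$$W(N)\le h_j+(w_j-120\eta)+\eta<w_r-2\iota.$$
So a $j$-rival wins, and the helper wins exactly $Y_j$. His amount is at least $w_r-2\iota-w_j-\eta\ge s_j-s_r-2\eta$. ∎

*Proof of Theorem 2.* Existence was shown in Lemma 6. Consider the main type of bidder 1, and any opposing bids that she faces with positive probability. Let the helper's type be $j$. By independence, these bids together with her empty bid form a possible profile. Her thresholds therefore satisfy

$$
\begin{aligned}
\tau(K_l)&\ge w_l-2\iota\quad\text{for all }l,\\
\tau(K_0)&\ge(w_r-2\iota)-(h_j+\eta)\ge w_j-4\eta,\\
\tau(K_j)&\le(w_r+3\eta)-(s_j-s_r-2\eta)=w_j+5\eta.
\end{aligned}
$$

The first line is Lemma 7. The second uses Lemma 7 for $K_r=M$, and the fact that only the helper and the small bidders have atoms inside $Y_0$. The third uses (6) and Lemma 10, or (6) alone if $j=r$.

By the second line, $Z\le s_j+4\eta\le(1+\lambda)s_j$. Thus (4) gives $R\le(1+\lambda)c/(1-\lambda)$. A simple bid has at most one atom, so $\bar u^s=R$ by Lemma 1.

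Now let her bid $w_l+\lambda s_l$, rounded down to a multiple of $\iota$, on every $K_l$. The atom on $K_j$ has score at least $\lambda s_j-\iota-5\eta$. Each atom with $l>j$ has score at most $\lambda^2s_j+2\iota$. The first of these bounds is strictly larger, because
$$\lambda(1-\lambda)s_j\ge7.5\eta>5\eta+3\iota.$$
So she wins some $K_l$ with $l\le j$ and earns at least $(1-\lambda)s_j$. Her equilibrium utility is therefore at least
$$(1-\lambda)2^{m-1}c\ \ge\ \frac{(1-\lambda)^2}{1+\lambda}\,2^{m-1}R.$$
Since $Z>0$, we have $R>0$. Taking $\lambda$ small proves (a).

Each atom contributes at most $R$, and every bid she uses earns more than $(2^{m-1}-1)R$. So at least $2^{m-1}$ of its atoms contribute a positive amount, which proves (b). ∎

## 6. Unbounded Separation under Minimum-Revenue Core Rules

### 6.1. Statement of Results

**Theorem 3.** *Let $m\ge3$ and $0<\rho<1$. Let $v$ be a valuation with $v(M)=1$ under which two goods never add value. There is a four-bidder auction in which bidder 1 has valuation $v$ and which, under every MRC rule, has an ex-post equilibrium with*
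$$\bar u^s=\rho,\qquad\bar u^c=\rho\left(1+\ln\frac1\rho\right).$$
*Thus (2) holds with equality, and every MRC rule has infinite worst-case cost.*

The equilibrium bid in Theorem 3 has only three atoms. In other auctions, no short bid is even approximately optimal.

**Theorem 4.** *Let $m\ge3$ and $\varepsilon>0$. There is a five-bidder auction in which bidder 1 wants a single good and which, under every MRC rule, has an ex-post equilibrium with the following property: $\bar u^c>0$, and every bid of hers with $k$ atoms earns at most $(1+\varepsilon)\,k\,\bar u^c/2^{m-3}$.*

Both proofs use two extra goods to make an MRC rule charge first price. In Theorem 3, bidder 1 escapes these prices through large losing bids. In Theorem 4, large bids are too risky for her.

### 6.2. Embedding a First Price Auction

Write $M=M_0\cup\{a,a'\}$, where $a,a'\notin M_0$.

**Definition 3.** The *frame of size $C$* consists of three bidders. Two *helpers* $H$ and $H'$ bid $(\{a\},2C)$ and $(\{a'\},2C)$, respectively. A *blocker* bids $(M_0\cup\{a\},C)\oplus(M_0\cup\{a'\},C)$.

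**Lemma 11.** *Suppose that the bidders $I$ outside the frame submit bids with $W(I)\le C/2$. Then the helpers win, and $M_0$ is allocated efficiently among $I$. Under every MRC rule, the winners in $I$ pay their bids and the helpers receive their VCG discounts.*

*Proof.* Let $U=W(I,M_0)\le C/2$. Without one of the helpers, the best total is $3C$, achieved by the blocker and the other helper. Without both, it is at most $3C/2$. Hence both helpers win, $W(N)=4C+U$, and $d_H=d_{H'}=C+U$.

Giving each helper the discount $C+U$ and everyone else zero satisfies (1), since $2(C+U)\le4C+U-3C/2$.

Now take any $\pi$ satisfying (1), and let $\pi_I=\sum_{i\in I}\pi_i$. The constraints for $I\cup\{H\}$ and $I\cup\{H'\}$ read
$$\pi_I+\pi_H\le C+U,\qquad\pi_I+\pi_{H'}\le C+U.$$
The total discount is thus at most $2(C+U)-\pi_I$. So the vector above is the unique maximizer. ∎

### 6.3. Proof of Theorem 3

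Let $a$ and $a'$ be the two goods that never add value. Bidder 1 faces the frame of size 2 and a competitor with random value $T\in[0,1-\rho]$ for $M_0$, where
$$\Pr[1-T\ge z]=\min(1,\rho/z)\qquad(0<z\le1).$$

The competitor and the blocker can be merged into one bidder who submits the XOR of their bids. Their bundles all overlap, so this changes neither the thresholds nor the core when both lose. We merge them to obtain four bidders. Each opponent of bidder 1 has the valuation implied by his bid.

Every nonempty subset of $M_0$ has threshold $T$, so $Z=1-T$. Therefore $R=\rho$ and $\mathbb E[Z]=\rho(1+\ln(1/\rho))$.

Consider the complex bid
$$b_1=(M_0,1)\oplus(M_0\cup\{a\},3)\oplus(M_0\cup\{a'\},3).$$
With this bid, bidder 1 wins $M_0$ and the helpers win their goods. The same three bidders win if she submits a simple bid whose highest amount is $\beta>1$. Table 2 lists the right-hand side of (1) in both cases, up to the symmetry between the helpers.

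| $J$ | $\{1\}$ | $\{H\}$ | $\{1,H\}$ | $\{H,H'\}$ | $\{1,H,H'\}$ |
|---|---|---|---|---|---|
| Bid $b_1$ | $1-T$ | $2$ | $3$ | $6$ | $7$ |
| Simple bid, $\beta>1$ | $\beta-T$ | $\min(4,\beta+2)$ | $\beta+2$ | $\min(8,\beta+6)$ | $\beta+6$ |

*Table 2. The values of $W(N)-W(N\setminus J)$.*

Under $b_1$, the winners' VCG discounts $(1-T,2,2)$ satisfy all constraints, so every MRC rule selects them. Bidder 1 earns $Z$. By Lemma 2, the profile is an ex-post equilibrium with $\bar u^c=\mathbb E[Z]$.

It remains to bound simple bids, which only name subsets of $M_0$. Let $\beta$ be the highest amount in such a bid. Only an atom of amount $\beta$ can win.

**Case 1** ($\beta\le1$). She can win only if $T\le\beta$, and by Lemma 11 she then pays $\beta$. So she earns at most $(1-\beta)\Pr[T\le\beta]\le\rho$.

**Case 2** ($\beta>1$). The discounts $(\beta-1,3,3)$ satisfy the constraints in Table 2 and sum to $\beta+5$. The constraints for $\{1,H\}$ and $\{1,H'\}$ bound the total discount by $2\beta+4-\pi_1$. Every MRC rule thus has $\pi_1\le\beta-1$. She pays at least 1 and earns at most zero.

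Hence $\bar u^s\le\rho$. By Lemma 1, also $\bar u^s\ge R=\rho$. ∎

### 6.4. Proof of Theorem 4

Let bidder 1 have value 1 for good $1\in M_0$. Let bidders 1 and 2 be those of $F(v,\lambda)$ on the goods $M_0$, with the bids from Lemma 5. Here $r+1=2^{m-3}$, and all their amounts are below 1.

Add the frame of size $C=4m+2$, with the following changes. Each helper is independently inactive with probability $\frac12$. Independently, with probability $\frac12$, the blocker instead has the additive valuation $2|K|$. These three bidders bid truthfully. Let $E$ be the event, of probability $\frac18$, that the frame is unchanged.

**Equilibrium.** On $E$, Lemma 11 applies. Bidders 1 and 2 obtain the outcome from Lemma 5, with $Z=s_j$ for bidder 1 and $d_2=0$. The helpers receive their VCG discounts.

Outside $E$, bidder 1's threshold for good 1 exceeds 1, so she loses and $Z=0$. We check that $d$ satisfies (1) in each case:

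- If the blocker is additive, the auction splits into separate markets $M_0$, $\{a\}$ and $\{a'\}$, each with a single winner. The constraints hold in each market, and hence in their sum.
- If he is not additive and one helper is active, these two win. Their VCG discounts are $C-P$ and $2C$. The sum equals the joint bound $3C-P$.
- If he is not additive and neither helper is active, he is the only winner.

By Lemma 2, the profile is an ex-post equilibrium, and $\bar u^c=2^{m-3}c/8$.

**Short bids.** With probability $\frac18$, the blocker is additive and both helpers are inactive. Every bundle $K$ then has threshold $2|K|\le2m$. A bid with an amount above $2m$ wins in this event and has utility at most $-1$. It earns less than 1 on $E$ and at most zero elsewhere, so its expected utility is negative.

For any other bid, $W(\{1,2\})\le2m+1=C/2$. On $E$, bidder 1 therefore pays first price, by Lemma 11. By Lemma 1 and (4), a bid with $k$ atoms earns at most $kc/(8(1-\lambda))$. Taking $\lambda$ small completes the proof. ∎

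**Remark.** Theorem 4 of Bosshard and Seuken (2021) also asserts that exponentially many atoms are needed under VCG-nearest. Their payment lemma assumes that bidder 1's other amounts are at most 1, and this assumption matters. In their family $F'(m+3)$, consider the two-atom bid $(\{m+1\},1)\oplus(\{m+1,m+2\},C+\frac12)$. It yields the VCG payments $(f(j),C-\frac12,0,0,0)$, which lie in the core because $f(j)\ge\frac12$. So this bid is a best response. Their utility ratio is unaffected, and Theorem 4 above establishes the claim about atoms with a different family.

## 7. The Best Core-Selecting Rule

Call a rule *continuous* if, with the bundles in all bids held fixed, its payments are continuous in the amounts at every profile with a unique efficient allocation.

**Theorem 5.**

*(a) There is a continuous bidder-optimal rule with worst-case cost at most $m$.*

*(b) Every continuous bidder-optimal rule has worst-case cost at least $m$, even in ex-post equilibrium.*

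*(c) Every continuous core-selecting rule has worst-case cost at least $m-\lceil2\log_2m\rceil-1$.*

For the lower bounds, several local bidders share a single surplus, so one of them receives only a small part of it. Continuity lets us space the possible surpluses so far apart that a simple bid can improve her share for at most one of them.

*Proof.* **Part (a).** If there are $k$ winners, start with $\pi_i=d_i/k$. For every nonempty set $J$ of winners,
$$\sum_{i\in J}d_i/k\le\max_{i\in J}d_i\le W(N)-W(N\setminus J),$$
so (1) holds. Then raise the discounts one at a time, in index order, as far as (1) permits.

The resulting rule is bidder-optimal. It is continuous, because $k$ is locally constant when the efficient allocation is unique, and each step takes a minimum of finitely many continuous functions.

A bidder who bids her value on every simple bundle is truthful. She earns $\pi_i\ge d_i/m=Z/m$. Thus $\bar u^s\ge\mathbb E[Z]/m\ge\bar u^c/m$.

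**Construction for (b) and (c).** Fix integers $1\le\ell\le m$ and $L\ge1$, and let $0<\varepsilon<1$. There are $\ell$ local bidders, and local bidder $i$ has value 1 for good $i$. In state $j\in\{1,\dots,L\}$, a global bidder has value $\ell-z_j$ for $\{1,\dots,\ell\}$. For part (c) only, one further bidder has value 2 in state $j$ for a nonempty set $Y_j$ of the remaining goods, specified below.

Let $\pi_{ij}$ be the discount of local bidder $i$ in state $j$ when everyone submits a truthful single atom. The local bidders win, and (1) gives $\sum_i\pi_{ij}\le z_j$.

Set $z_1=\frac12$. Given $z_j$, use continuity to choose $z_{j+1}\in(0,z_j)$ such that, in state $j$, changing any one local bidder's amount by at most $z_{j+1}$ changes her payment by at most $\varepsilon z_j$. This defines $z_1,\dots,z_{L+1}$.

State $j$ has probability $c/z_j$. The remaining probability goes to state 0, in which the global bidder has value $\ell+z_{L+1}/2$ and the further bidder is inactive. Choose $c>0$ so small that state 0 has probability at least $\frac12$ and $cL<z_{L+1}/4$.

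By averaging, some local bidder $i$ has $\sum_j\pi_{ij}/z_j\le L/\ell$. Let her opponents submit truthful single atoms. Her surplus is $z_j$ in state $j\ge1$ and zero in state 0.

Consider a simple bid $(\{i\},\beta)$. If $\beta>1+z_{L+1}$, she wins in state 0 at a loss of at least $z_{L+1}/2$. Her expected utility is then at most $cL-z_{L+1}/4<0$. Otherwise, each state $j\ge1$ falls into one of three cases:

- If $|1-\beta|\le z_{j+1}$, she earns at most $\pi_{ij}+\varepsilon z_j$.
- If $z_{j+1}<1-\beta\le z_j$, she earns at most $z_j$. This holds for at most one $j$.
- If $1-\beta>z_j$, she loses.

Therefore

$$
\bar u^s\le c\,(L/\ell+\varepsilon L+1). \tag{7}
$$

**Part (b).** Take $\ell=m$, and let bidder $i$ submit
$$(\{i\},1)\oplus\bigoplus_{l\ne i}(\{i,l\},2).$$
In each state $j\ge1$, all local bidders win, by the tie-breaking rule. Each local bidder other than $i$ has VCG discount zero. In state 0, the global bidder is the only winner.

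In every state, at most one entry of $d$ is positive. So $d$ satisfies (1) and is selected, and bidder $i$ obtains her surplus. By Lemma 2, this is an ex-post equilibrium with $\bar u^c=cL$. Letting $\varepsilon\to0$ and $L\to\infty$ in (7) proves (b).

**Part (c).** Let $g=\lceil2\log_2m\rceil$ and $\ell=m-g$. We may assume that $\ell\ge2$, since the claim is trivial otherwise. Let $Y$ be the set of the remaining $g$ goods, and let $L=2^g-1\ge\ell^2$. List the nonempty subsets of $Y$ as $Y_1,\dots,Y_L$ in order of nonincreasing size.

Let bidder $i$ offer $1-(1-\varepsilon)z_l$ for $\{i\}\cup(Y\setminus Y_l)$, for each $l$. She loses in state 0. In state $j\ge1$, atom $j$ has positive score. Atom $l$ can win only if $Y_l\supseteq Y_j$, which implies $l\le j$. So she earns at least $(1-\varepsilon)z_j$, and $\bar u^c\ge(1-\varepsilon)cL$.

Letting $\varepsilon\to0$ in (7), the worst-case cost is at least
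$$\frac{L}{L/\ell+1}\ge\ell-\frac{\ell^2}{L}\ge\ell-1.\qquad∎$$

**Corollary 1.** *The worst-case cost of VCG-nearest is 1 for $m=1$, 2 for $m=2$, and infinite for $m\ge3$.*

*Proof.* For $m=1$, every bid of a bidder with a nonzero valuation is simple. For $m\ge3$, apply Theorem 3.

Let $m=2$. A sole winner receives her VCG discount. If bidders $i$ and $l$ both win, let
$$D=W(N)-W(N\setminus\{i,l\})\ge\max(d_i,d_l).$$
VCG-nearest then sets
$$\pi_i=d_i-\tfrac12\max(0,\ d_i+d_l-D)\ge d_i/2.$$
As in Theorem 5(a), the cost is at most 2. The formula is continuous, so Theorem 5(b) gives the matching lower bound. ∎

## 8. Discussion

Our exponential separations involve very small utilities, as do those of Bosshard and Seuken. This cannot be avoided: by (2), a cost of $Q$ requires $\bar u^s\le e^{1-Q}v(M)$. The absolute loss from simple bidding can nevertheless be large. Inequality (2) bounds $\bar u^c-\bar u^s$ by $v(M)/e$. Theorem 3 with $\rho=1/e$ shows that every MRC rule attains this bound in equilibrium.

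Our results have three limitations. First, the statement about all undominated equilibria is proved for first price with a positive bid increment. For MRC rules, we exhibit one equilibrium, in which all opponents are truthful, and we make no claim about the others. Second, the lower bounds in Theorem 5 assume continuity. Third, for continuous rules that are not bidder-optimal, we determine the best worst-case cost only up to an additive $O(\log m)$.

## 9. Conclusion

Equilibrium play does not reduce the worst-case cost of simple bidding under either of the two standard payment rules. Under first price, each redundant bundle can add as much utility as the best simple bid earns in total. Under MRC rules, losing bids also move prices, and three goods suffice to make the cost unbounded.

A designer who wants core prices can avoid both outcomes by guaranteeing each winner a share of her VCG discount. This reduces the worst-case cost to $m$, and for $m\ge3$ any finite guarantee requires giving up revenue minimization. Whether MRC rules admit an unbounded separation in every undominated equilibrium remains open.
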